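\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sind}{s-ind}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\HH}{{\mathcal H}}

\title{A $K$-Theoretic Degree and Bifurcation for Discrete Equations without the Fredholm Property}
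\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a degree for gauge invariant nonlinear difference equations on $\Z^d$ with values in the $K$-theory of the $C^*$-algebra of their hull. It needs neither a Fredholm linearisation nor any periodicity. For conservative equations, and for families over connected parameter spaces, it shows that every non-zero $K$-theoretic index of the linearisation forces bifurcation of bounded solutions. Up to stabilisation the converse also holds. In particular, gap labels and Chern numbers are bifurcation invariants. We deduce a Krasnosel'skii theorem for arbitrary spectra, and a nonlinear bulk-edge correspondence for disordered media with curved interfaces which is not restricted to small amplitudes.
\end{abstract}

\section{Introduction}
This paper is concerned with bifurcation of bounded solutions of difference equations whose linearisations need not be Fredholm operators. For non-autonomous systems $x_{n+1}=f_n(\lambda,x_n)$, Pejsachowicz and Skiba \cite{PS} showed that the topology of the asymptotic stable bundles can force homoclinic solutions. Skiba and Waterstraat \cite{SW} extended this to several parameters. They computed the index bundle of the linearisation and proved that bifurcation occurs when its image under the $J$-homomorphism is non-zero (see \cite{Pej} for the abstract principle). Asymptotic hyperbolicity has since been relaxed to exponential dichotomies on half-lines \cite{SW2,SSW}. All of this work rests on the Fredholm property. It therefore says nothing about periodic or almost periodic coefficients, for which the linearisation is Fredholm only if it is invertible. Nor does it apply to waves along an interface in a lattice of higher dimension.

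For \emph{linear} equations the substitute for the index bundle is well known. It is a class in the $K$-theory of a crossed product, and it accounts for gap labels \cite{Bel}, Chern numbers \cite{BES} and the bulk-edge correspondence \cite{KRS,PSB,DZ}. Our question is whether this class survives nonlinear terms. The existence results near essential spectrum that we know of use periodicity, localisation or a special form of the nonlinearity (e.g.\ \cite{Stu,Pan,AF}). Closest to our question is the work of Sone, Ezawa, Ashida, Yoshioka and Sagawa \cite{Sone}. They define a nonlinear Chern number from the Bloch waves of a periodic, gauge invariant equation, and relate it to edge states for weak nonlinearities and in the continuum limit of a model.

Our setting is as follows. Let $\Gamma=\Z^d$, $d\geq1$, act on a compact metric space $P$. Let $\ell^\infty$ be the space of bounded maps $u\colon\Gamma\to\C^N$, with the translations $(\tau_nu)_m=u_{n+m}$. We study the equations
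\begin{equation}\label{eq}
F(p,u)_n:=f(n\cdot p,\tau_nu)=0,\qquad n\in\Gamma,
\end{equation}
for $(p,u)\in P\times\ell^\infty$, and we call $\|u\|=\sup_n|u_n|$ the \emph{amplitude} of $u$. A single equation with bounded and equicontinuous coefficients takes this form if $P$ is its \emph{hull}, the closure of its translates under pointwise convergence. Parameters are included in $P$ as a factor on which $\Gamma$ acts trivially. We assume that $f$ commutes with the phase rotations $u\mapsto e^{i\alpha}u$, as it does for nonlinear Schr\"odinger equations.

Our basic result, Theorem \ref{thm:split}, says that the group $K_1$ of the crossed product is a natural direct summand of a group of homotopy classes of \emph{nonlinear} equations. Thus no stable linear invariant is lost, and no $J$-homomorphism has to be applied. This gives a degree (Theorem \ref{thm:deg}) and a sharp bifurcation criterion (Theorem \ref{thm:main}).

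There is no Lyapunov-Schmidt reduction here, and we replace it as follows. The gauge symmetry allows us to twist a nonlinear equation by a line bundle, which creates new parameters without changing the index. We let $d$ of these parameters vary slowly along the lattice, and this turns the equation into a family of compact perturbations of the identity. The projectivisation of that family determines a $K$-theory class.

Each of these steps has a classical model. The first is suggested by Snaith's construction of $K$-theory from line bundles \cite{Sna}, and the second by the deformation picture of Connes' Thom isomorphism \cite{Con,ENN}. The third is a form of the known fact that the unitary group splits off the space of stable $S^1$-equivariant self-maps of spheres (cf.\ \cite{Cra,MMM}). Inverting equations under direct sums is modelled on Kitaev's invertible phases of quantum lattice systems (cf.\ \cite{KS}). The auxiliary parameter in Section 4.1 is familiar from the $S^1$-degrees for compact fields \cite{Dan,Ryb,IV}.

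Section 2 contains the assumptions and the statements. In Section 3 we prove the splitting theorem, and in Sections 4 and 5 we derive the main theorems and their corollaries. Section 6 treats a nonlinear Chern insulator, Section 7 shows that our assumptions are needed, and Section 8 lists what remains open.

We write $|n|$ for the maximum norm on $\Gamma$, $\ell^2$ for $\ell^2(\Gamma,\C^N)$ and $\K$ for the compact operators. A \emph{$\Gamma$-space} is a second countable, locally compact Hausdorff space with an action of $\Gamma$. Unless stated otherwise, $\Gamma$ acts trivially on Euclidean spaces, intervals and CW complexes. Our references for $K$-theory are \cite{Ati,Bla}.

\section{The Main Theorems and their Corollaries}
We consider maps $f\colon P\times\ell^\infty\to\C^N$ with the following properties.
\begin{itemize}
\item[(A1)] For some $R\geq1$, $f$ is a continuous function of $p$ and of the $u_m$ with $|m|\leq R$. There are continuous matrices $a_m(p)$ such that $f(p,u)=\sum_{|m|\leq R}a_m(p)u_m+o(\|u\|)$ as $u\to0$, uniformly in $p$.
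\item[(A2)] $f(p,e^{i\alpha}u)=e^{i\alpha}f(p,u)$ for all $\alpha\in\R$.
\end{itemize}
The linearisation of \eqref{eq} at the trivial solution is the family $L$ of operators
\begin{equation}\label{lin}
(L_pu)_n=\sum_m a_m(n\cdot p)\,u_{n+m}.
\end{equation}
Let $Y$ be a $\Gamma$-space. We call a family \eqref{lin} over $Y$ \emph{elementary} if it has finitely many coefficients, all continuous and compactly supported. The scalar elementary families, completed in the norm $\sup_y\|L_y\|_{\ell^2\to\ell^2}$, form the crossed product $\A(Y)=C_0(Y)\rtimes\Gamma$. As $\Gamma$ is amenable, every closed invariant set $Y_0\subset Y$ yields an exact sequence
\begin{equation}\label{exact}
0\to\A(Y\setminus Y_0)\to\A(Y)\to\A(Y_0)\to0.
\end{equation}
We denote its boundary maps in $K$-theory by $\partial$, and we assume:
\begin{itemize}
\item[(A3)] $P_0\subset P$ is closed and invariant, and $L|_{P_0}$ is invertible. That is, the operators $L_p$, $p\in P_0$, have uniformly bounded inverses on $\ell^2$.
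\end{itemize}
For an invertible selfadjoint $H$, let $\Pi(H)$ be its spectral projection for $(-\infty,0)$. We set
\[
\ind(L)=\partial[L|_{P_0}]\in K_0(\A(P\setminus P_0)),\qquad
\sind(L)=\partial[\Pi(L|_{P_0})]\in K_1(\A(P\setminus P_0)),
\]
where the second class is defined if $L$ is selfadjoint. Finally, we need \emph{one} of the following two assumptions.
\begin{itemize}
\item[(A4)] $f$ is \emph{conservative}: $\sum_n\imag\langle F(p,u)_n,u_n\rangle=0$ whenever $u$ has finite support.
\item[(A5)] $P=\Lambda\times\Omega$ for a connected finite CW complex $\Lambda$ and a compact $\Gamma$-space $\Omega$, and $\{\lambda_0\}\times\Omega\subset P_0$ for some $\lambda_0\in\Lambda$.
\end{itemize}
Assumption (A4) means that $i\dot u=F(p,u)$ preserves the $\ell^2$-norm. It holds for gradients of gauge invariant energies, and it implies that $L$ is selfadjoint. Let $r_0\in[0,\infty]$ be the infimum of the amplitudes of the non-trivial solutions of \eqref{eq} with $p\in P_0$.

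\begin{theorem}\label{thm:main}
If \emph{(A1)--(A3)} hold, then $r_0>0$. Assume in addition that
\begin{itemize}
\item[(i)] \emph{(A4)} holds and $\sind(L)\neq0$, or
\item[(ii)] \emph{(A5)} holds and $\ind(L)\neq0$.
\end{itemize}
Then for every $0<r<r_0$ there is a solution $(p,u)$ of \eqref{eq} with $p\notin P_0$ and $\|u\|=r$. Moreover, $u_{n_j}\to0$ whenever $\dist(n_j\cdot p,P_0)\to0$.
\end{theorem}

Up to stabilisation, no other property of $L|_{P_0}$ forces solutions.

\begin{prop}\label{prop:conv}
Assume \emph{(A1)--(A3)}. If $\ind(L)=0$, there is a linear equation \eqref{eq} satisfying \emph{(A1)} which has no non-trivial bounded solution and which over $P_0$ is $L\oplus I_k$ for some $k$. If $L$ is selfadjoint and $\sind(L)=0$, there is such an equation which is conservative and which over $P_0$ is $L\oplus(-I_k)\oplus I_k$.
\end{prop}

\begin{rem}
The setting of \cite{SW} corresponds to $d=1$, $\Omega=\Z\cup\{\pm\infty\}$ and $P_0=(\Lambda\times\{\pm\infty\})\cup(\{\lambda_0\}\times\Omega)$. Then $\A(P\setminus P_0)=C_0(\Lambda\setminus\{\lambda_0\})\otimes\K$, the class $\ind(L)\in\widetilde K(\Lambda)$ is the complex index bundle, and our solutions are homoclinic. Theorem \ref{thm:main} also applies to arbitrary hulls in every dimension, at the price of Assumption \emph{(A2)}.
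\end{rem}

Case (i) follows from the next theorem, which also gives information about large solutions. We call $r>0$ a \emph{gap amplitude} of $f$ if \eqref{eq} has no solution of amplitude $r$. Solutions of smaller or larger amplitude are allowed.

\begin{theorem}\label{thm:deg}
To every $f$ satisfying \emph{(A1)}, \emph{(A2)}, \emph{(A4)} and every gap amplitude $r$ of $f$ one can assign a class $\Deg(f,r)\in K_0(\A(P))$ with the following properties.
\begin{itemize}
\item[(i)] If $f=L$ is linear and invertible, then $\Deg(f,r)=[\Pi(L)]$.
\item[(ii)] $\Deg$ commutes with pullback by continuous equivariant maps, and in particular with restriction to closed invariant subsets.
\item[(iii)] Let $\{f_t\}$ satisfy \emph{(A1)}, \emph{(A2)}, \emph{(A4)} over $P\times[0,1]$, and let $r(t)$ be a gap amplitude of $f_t$ that depends continuously on $t$. Then $\Deg(f_t,r(t))$ is constant.
\end{itemize}
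\end{theorem}

\begin{defi}
If $P=\Lambda\times\Omega$, we call $\lambda^*\in\Lambda$ a \emph{bifurcation point} if there are solutions $((\lambda_j,\omega_j),u^j)$ of \eqref{eq} with $\lambda_j\to\lambda^*$ and $0\neq\|u^j\|\to0$.
\end{defi}

Our first corollary says that every change of a gap label, a Chern number or a torsion invariant causes global bifurcation.

\begin{cor}\label{cor:path}
Assume \emph{(A1)--(A4)} for $P=[0,1]\times\Omega$ and $P_0=\{0,1\}\times\Omega$. If $[\Pi(L|_{\lambda=0})]\neq[\Pi(L|_{\lambda=1})]$ in $K_0(\A(\Omega))$, then there is a bifurcation point. Moreover, every path in $[0,1]\times(0,\infty)$ from $\{0\}\times(0,r_0)$ to $\{1\}\times(0,r_0)$ passes through the pair $(\lambda,\|u\|)$ of a solution.
\end{cor}

Next we consider eigenvalue problems. Krasnosel'skii's theorem for gradients concerns isolated eigenvalues of finite multiplicity. The following result makes no assumption on the spectrum.

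\begin{cor}\label{cor:kras}
Let $f$ satisfy \emph{(A1)}, \emph{(A2)}, \emph{(A4)} over a compact $\Gamma$-space $\Omega$, and let $H$ be its linearisation. The bifurcation points $\lambda\in\R$ of $F(\omega,u)=\lambda u$ form a closed subset of $\sigma(H)$ which meets every connected component of $\sigma(H)$. In particular, if $\sigma(H)$ is a Cantor set, then all of its points are bifurcation points.
\end{cor}

The last statement applies, for example, to the almost Mathieu operator with irrational frequency and non-zero coupling \cite{AJ}. There is also a version for differential equations.

\begin{cor}\label{cor:pde}
Let $V\colon\R^d\to\R$ be bounded and uniformly continuous, and $H=-\Delta+V$. Suppose that $(a,b)$ meets $\sigma(H)$ and that $\delta=\dist(\{a,b\},\sigma(H))>0$. Let $r>0$, and let $q\colon[0,\infty)\to\R$ be continuous with $q(0)=0$ and $|q|<\delta$ on $[0,r]$. Then there are $\lambda\in[a,b]$ and a locally uniform limit $V'$ of translates of $V$ such that
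\[
-\Delta\psi+V'\psi+q(|\psi|)\psi=\lambda\psi
\]
has a weak solution $\psi\colon\R^d\to\C$ with $\sup|\psi|=r$.
\end{cor}

Finally, let $d$ be even and let $D\colon\Gamma\to U(k)$ be the Dirac phase \cite{PSB}. For $d=2$ it is $D(n)=(n_1+in_2)/|n_1+in_2|$, with $D(0)=1$. In the general argument we only use that $D(n+m)-D(n)\to0$ as $|n|\to\infty$. For a projection $e$ in a matrix algebra over $\A(P)$, the operator $e_pDe_p+I-e_p$ on $\ell^2\otimes\C^k$ is Fredholm. Its index defines a homomorphism $\Ch_p\colon K_0(\A(P))\to\Z$, the Chern number \cite{BES,PSB}. If $r$ is a gap amplitude of $f$ over a closed invariant set $P_1\ni p$, we define the \emph{nonlinear Chern number}
\[
\Ch_p(f,r)=\Ch_p\big(\Deg(f|_{P_1},r)\big).
\]
It does not depend on $P_1$ by Theorem \ref{thm:deg}. In the next corollary, one should think of $P$ as the hull of a medium with an interface, and of $P_1$ as the set of its bulk limits.

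\begin{cor}[Nonlinear bulk-edge correspondence]\label{cor:edge}
Let $f$ satisfy \emph{(A1)}, \emph{(A2)}, \emph{(A4)}, and let $P$ have a dense orbit. Let $r$ be any gap amplitude of $f$ over a closed invariant set $P_1$. If $\Ch_{p^+}(f,r)\neq\Ch_{p^-}(f,r)$ for some $p^\pm\in P_1$, then \eqref{eq} has a solution of amplitude $r$ with $p\notin P_1$.
\end{cor}

\section{The $K$-Theory Class of a Nonlinear Equation}
In this section we organise nonlinear equations into a monoid and show that $K$-theory splits off its group of units.

\subsection{The Splitting Theorem}
Let $Y$ be a $\Gamma$-space. We give the closed balls $B\subset\ell^\infty$ the topology of pointwise convergence, in which they are compact. A \emph{system} of rank $N$ over $Y$ is a map $f\colon Y\times\ell^\infty\to\C^N$ which satisfies (A2) and is continuous on each $Y\times B$. Its solutions are defined by \eqref{eq}.

If $(y,u)$ is a solution, then so is $(n\cdot y,\tau_nu)$. Hence solutions $(y_j,u^j)$ with $\|u^j\|\to r$ can be translated so that $|u^j_0|\to r$. If the $y_j$ then lie in a compact set, a subsequence converges to a solution of amplitude $r$. We call it a \emph{centred limit}.

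The \emph{trivial system} is $1_N(y,u)=u_0$. A system is \emph{admissible} if it is trivial outside a compact subset of $Y$ and the amplitudes of its solutions form a bounded set. A \emph{homotopy} is an admissible system over $Y\times[0,1]$. Let $\M(Y)$ be the set of admissible systems modulo homotopy and addition of trivial systems.

As unitary groups are connected, conjugation by a constant unitary matrix does not change the class of a system. So the direct sum makes $\M(Y)$ a commutative monoid, whose group of units we denote by $\M(Y)^\times$. Systems can be pulled back by proper equivariant maps, and maps that are homotopic through such maps induce the same homomorphism. Admissible systems over an open invariant subset can be extended trivially.

\begin{lemma}\label{lem:growth}
Let $u\in\ell^\infty$. Then $u=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $Tu=0$ for an operator $T$ of finite range which is bounded and invertible on $\ell^2$;
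\item[(ii)] $F(p,u)_n=i\mu_nu_n$ for all $n$, where $f$ satisfies \emph{(A1)} and \emph{(A4)}, and the $\mu_n$ are real numbers of one sign with $\inf|\mu_n|>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R\geq1$ be the range. Let $u^j$ agree with $u$ for $|n|\leq j$ and vanish elsewhere, and set $E_j=\sum_{|n|\leq j}|u_n|^2$. In case (i), $(Tu^j)_n=0$ for $|n|\leq j-R$, and the other entries only involve the $u_m$ with $j-2R<|m|\leq j$. Hence $E_j\leq C(E_j-E_{j-2R})$.

In case (ii), (A1) gives $|f(p',v)|\leq C\max_{|m|\leq R}|v_m|$ for all $p'\in P$ and $\|v\|\leq\|u\|$. We apply (A4) to $u^j$ and separate the terms with $|n|\leq j-R$. This gives $E_{j-R}\leq C(E_j-E_{j-2R})$ for a new constant $C$.

In both cases $E_j\geq(1+1/C)E_{j-2R}$ for all $j\geq 2R$. As $E_j=O(j^d)$, it follows that $u=0$.
\end{proof}

Every class in $K_1(\A(Y))$ is represented by an invertible $L=I+a$ with $a$ elementary. Homotopies between such representatives can be chosen piecewise linear with vertices of the same kind. By Lemma \ref{lem:growth}(i), the associated linear systems are admissible. We obtain a natural homomorphism
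\[
\iota\colon K_1(\A(Y))\to\M(Y)^\times .
\]

\begin{theorem}\label{thm:split}
There are homomorphisms $\deg\colon\M(Y)^\times\to K_1(\A(Y))$, natural for proper equivariant maps, such that $\deg\circ\,\iota$ is the identity.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:split}}
The proof has five steps.

\subsubsection*{Step 1: Units}
\begin{lemma}\label{lem:units}
Let $\Lambda$ be a finite CW complex.
\begin{itemize}
\item[(i)] $\M(Y\times\R^k)$ is a group for $k\geq1$.
\item[(ii)] If $x\in\M(Y\times\Lambda)$ restricts to $0$ over a subcomplex $\Lambda'$, then $x$ is the trivial extension of an element of $\M(Y\times(\Lambda\setminus\Lambda'))$.
\item[(iii)] If $\Lambda$ is connected and $x\in\M(Y\times\Lambda)$ restricts to a unit over one point of $\Lambda$, then $x$ is a unit.
\end{itemize}
\end{lemma}
\begin{proof}
(i) It suffices to treat $k=1$. After a translation in $s\in\R$, a given system $f(y,s,u)$ is trivial unless $1<s<T$. Let $f'(y,s,u)=f(y,-s,u)$. Choose a continuous map $A\colon\R\to U(2N)$ which is the identity for $s\geq1$ and interchanges the two copies of $\C^N$ for $s\leq-1$. It is null-homotopic, and conjugation by $A(s)$ turns $f\oplus f'$ into $f(y,|s|,\cdot)\oplus1_N$. The homotopy $f(y,|s|+t,\cdot)$, $0\leq t\leq T$, shows that $[f]+[f']=0$.

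(ii) After stabilisation, a representative of $x$ and a null-homotopy of its restriction form an admissible system over $Y\times C$, where $C=(\Lambda\times\{0\})\cup(\Lambda'\times[0,1])$. This system is trivial over $\Lambda'\times\{1\}$. As $(\Lambda,\Lambda')$ is a CW pair, the inclusion $\Lambda\to C$ is homotopic to a map that sends a neighbourhood of $\Lambda'$ into $\Lambda'\times\{1\}$. We pull back by this map.

(iii) By homotopy invariance, $x$ restricts to a unit over every point. We show by induction on the number of cells that this property makes $x$ a unit, whether or not $\Lambda$ is connected. This is clear in dimension $0$. Let $\Lambda=\Lambda'\cup D^k$ with $k\geq1$, and let $x'$ be the inverse of $x$ over $\Lambda'$. As $D^k$ is contractible, the pullback of $x$ to $D^k$ has an inverse $x''$. Inverses are unique, so $x'$ and $x''$ agree over $\partial D^k$. By inserting a homotopy between stabilised representatives in a collar of the cell, we extend $x'$ to some $x_1\in\M(Y\times\Lambda)$. By (ii), $x+x_1$ comes from the group $\M(Y\times\R^k)$. Hence $x+x_1$ is a unit, and so is $x$.
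\end{proof}

\subsubsection*{Step 2: A nonlinear Bott map}
We identify $S^2=\R^2\cup\{\infty\}$ with the space of lines $l\subset\C^2$. Let $f$ be an admissible system of rank $N$ over $Y$. Given a unit vector $\xi\in l$, every bounded $w\colon\Gamma\to\C^N\otimes\C^2$ splits as $w_n=u_n\otimes\xi+w'_n$ with $w_n'\in\C^N\otimes l^\perp$. We set
\[
(\tw f)(y,l,w)=f(y,u)\otimes\xi+w'_0 .
\]
By (A2) this does not depend on $\xi$. The solutions of $\tw f$ are the $u\otimes\xi$ for solutions $u$ of $f$, and trivial systems are sent to trivial systems. So we obtain a homomorphism $\tw\colon\M(Y)\to\M(Y\times S^2)$, and $\tw x$ restricts to $x$ over $\infty$.

We claim that the trivial extension $\ext\colon\M(Y\times\R^2)\to\M(Y\times S^2)$ is injective. Its domain is a group, so it suffices to consider $f$ with $\ext[f]=0$. After stabilisation, $f$ extends to an admissible system $\bar f$ over $Y\times D^3$. Choose a map $c\colon S^2\to S^2$ which sends a neighbourhood of $\infty$ to $\infty$ and only moves points within a disc around $\infty$ over which $f$ is trivial. We regard $\infty$ as a point of the convex set $D^3$. Then $\bar f(y,(1-t)c(l)+t\infty,u)$ is a null-homotopy of $f$ with compact support in $Y\times\R^2$, which proves the claim.

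Let $\pi\colon Y\times S^2\to Y$ be the projection. By Lemma \ref{lem:units}(ii) and the claim, the formula
\[
\ext(\beta x)=\tw x-\pi^*x
\]
defines a natural homomorphism $\beta\colon\M(Y)^\times\to\M(Y\times\R^2)$. Its target is a group, so it can be iterated.

If $f=L$ is linear, then $\tw L=L\otimes e_l+I\otimes(I-e_l)$, where $e_l$ is the orthogonal projection onto $l$. This represents the product of $[L]$ with the tautological line bundle. Consequently
\begin{equation}\label{bott}
\beta\circ\iota=\iota\circ\beta_K,
\end{equation}
where $\beta_K\colon K_1(\A(Y))\to K_1(\A(Y)\otimes C_0(\R^2))$ is the Bott isomorphism.

\subsubsection*{Step 3: Homogeneous compact fields}
Let $X$ be a second countable, locally compact Hausdorff space and $\HH$ a complex Hilbert space. A \emph{homogeneous field} is a continuous map $g\colon X\times\HH\to\HH$, $g_x=I+k_x$, such that
\begin{itemize}
\item $g_x(zv)=zg_x(v)$ for $z\in\C$, and $g_x(v)\neq0$ for $v\neq0$;
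\item $k_x=0$ outside a compact subset of $X$, and $\{k_x(v):x\in X,\ |v|\leq1\}$ is relatively compact.
\end{itemize}

\begin{lemma}\label{lem:rho}
Every homogeneous field determines a class $\rho(g)\in K^{-1}(X)$, which is additive under direct sums and natural for proper maps, hence homotopy invariant. If $g\in I+C_0(X,\K(\HH))$ is linear, then $\rho(g)$ is its class in $K_1(C_0(X)\otimes\K)=K^{-1}(X)$.
\end{lemma}
\begin{proof}
Assume first that $\HH=\C^m$. We extend $g$ by the identity to the one-point compactification $X^+$ and set $B=X^+\times S^1$. Each $g_x$ maps every line $l$ linearly and bijectively onto a line $g_xl$. So we can form the mapping torus
\[
T_g=\big(X^+\times\C P^{m-1}\times[0,1]\big)\big/\big((x,l,1)\sim(x,g_xl,0)\big)\longrightarrow B,
\]
and $g$ glues the tautological lines to a line bundle $\eta$ over $T_g$.

The map $T_g\to B$ need not be a fibre bundle. Nevertheless, $K^*(T_g)$ is a free $K^*(B)$-module with basis $1,\eta,\ldots,\eta^{m-1}$. Indeed, the corresponding statement holds over $[0,\frac12]$ and over $\{0,\frac12\}$, where $T_g$ is a product. It also holds over $[\frac12,1]$, where $T_g$ is a mapping cylinder that deformation retracts onto its end $X^+\times\C P^{m-1}$. The Mayer-Vietoris sequence and the five lemma give the statement over $B$.

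Hence there is a unique monic polynomial
\[
\chi_g(t)=t^m-c(g)\,t^{m-1}+\cdots\in K^0(B)[t]\qquad\text{with}\quad\chi_g(\eta)=0.
\]
Over $X^+\times\{0\}$ and over $\{\infty\}\times S^1$ it is $(t-1)^m$. Therefore
\[
\rho(g):=c(g)-m\in\ker\big(K^0(B)\to K^0(X^+\vee S^1)\big)=K^{-1}(X),
\]
and this class is natural. If $g$ is linear, then $T_g$ is the projectivisation of the vector bundle $E$ over $B$ with clutching function $g$. As $\eta\subset E$, we have $\sum_j(-1)^j[\Lambda^jE]\eta^{m-j}=0$. So $\rho(g)=[E]-m$, which is the class of $g$.

For additivity, cover $T_{g\oplus g'}$ by the two open sets of points $[v:v']$ with $v\neq0$ and $v'\neq0$, respectively, and shrink this cover to a cover by two compact sets. The first set maps to $T_g$ by $[v:v']\mapsto[v]$. This map lies over $B$ and pulls back $\eta$ to $\eta$. So $\chi_g(\eta)$ vanishes on the first set, and likewise $\chi_{g'}(\eta)$ vanishes on the second. Their product is therefore zero. Hence $\chi_{g\oplus g'}=\chi_g\chi_{g'}$ and $\rho(g\oplus g')=\rho(g)+\rho(g')$.

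For general $\HH$ we use the Leray-Schauder reduction. By compactness there is $\delta>0$ with $|g_x(v)|\geq\delta|v|$. There is also a finite dimensional subspace $V$ whose orthogonal projection $\pi_V$ satisfies $|(I-\pi_V)k_x(v)|\leq\frac\delta2|v|$. Then $g^V=I+\pi_Vk$ is a homogeneous field on $V$, and we set $\rho(g)=\rho(g^V)$. If $V\subset V'$, then $g^{V'}$ is linearly homotopic to $I+\pi_Vk$ on $V'$. The fields
\[
v\mapsto v+\pi_Vk_x\big(\pi_Vv+t(v-\pi_Vv)\big),\qquad t\in[0,1],
\]
can only vanish at points of $V$, where they agree with $g^V$. So they connect $I+\pi_Vk$ to $g^V\oplus I$. Thus $\rho(g)$ does not depend on $V$, and it inherits the asserted properties.
\end{proof}

\subsubsection*{Step 4: Slow modulation}
Let $\widetilde Y$ be the space $Y\times\R^d\times\R^d$ with the free and proper action $n\cdot(y,s,z)=(n\cdot y,s+n,z)$, and let $X=\widetilde Y/\Gamma$. We construct a natural homomorphism
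\[
\theta\colon\M(Y\times\R^{2d})\to K^{-1}(X).
\]
Let $f$ be admissible over $Y\times\R^{2d}$. For $\varepsilon>0$ we define a system over $\widetilde Y$ by $f^\varepsilon(y,s,z,u)=f(y,\varepsilon s,z,u)$. Its equations at $w=(y,s,z)$ are
\[
F^\varepsilon(w,u)_n=f(n\cdot y,\varepsilon s+\varepsilon n,z,\tau_nu)=0.
\]
As $f$ has compact support, $F^\varepsilon(w,u)_n=u_n$ for all but finitely many $n$.

\begin{lemma}\label{lem:slow}
If $f$ has no solution with amplitude in $[r_1,r_2]\subset(0,\infty)$, then neither has $f^\varepsilon$ for all sufficiently small $\varepsilon$.
\end{lemma}
\begin{proof}
Otherwise there are $\varepsilon_j\to0$ and solutions $((y_j,s_j,z_j),u^j)$ of $f^{\varepsilon_j}$ with amplitudes in $[r_1,r_2]$. They have finite support, so after a translation $|u^j_0|=\|u^j\|$. The equation for $n=0$ shows that $(y_j,\varepsilon_js_j,z_j)$ lies in the support of $f$. We pass to a subsequence along which these points and the $u^j$ converge. As $\varepsilon_jn\to0$ for each $n$, the limit is a solution of $f$ with amplitude in $[r_1,r_2]$.
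\end{proof}

Let $r$ be larger than the supremum of the amplitudes of the solutions of $f$, and let $\varepsilon$ be small. For $u\in\ell^2$ we set
\[
G_w(u)=a\,F^\varepsilon(w,u/a),\qquad a=\|u\|/r,\qquad G_w(0)=0,
\]
where $\|u\|$ is still the supremum norm. By (A2), $G_w$ is homogeneous over $\C$, and by Lemma \ref{lem:slow} it only vanishes at $0$. For $s$ in a bounded set, $G_w(u)-u$ is supported in a fixed finite subset of $\Gamma$, is bounded by $C\|u\|$, and vanishes for $w$ outside a compact set. In particular $G$ is continuous. Moreover, $G_{n\cdot w}=\tau_nG_w\tau_n^{-1}$.

The Fourier transform identifies $\ell^2$ with $L^2([-\pi,\pi]^d,\C^N)$ in such a way that $\tau_n$ is multiplication by $e^{ik\cdot n}$. Let $W(s)$ be multiplication by $e^{-ik\cdot s}$. These unitaries are norm continuous in $s\in\R^d$, and $W(s+n)\tau_n=W(s)$. Hence
\[
g_{[w]}=W(s)\,G_w\,W(s)^{-1}
\]
only depends on $[w]\in X$. By taking $s\in[0,1]^d$ we see that $g$ is a homogeneous field. We set $\theta(f)=\rho(g)$.

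By Lemma \ref{lem:slow} and homotopy invariance, $\theta(f)$ depends neither on $r$ nor on the sufficiently small $\varepsilon$. The construction is natural in $Y$. Applied to $Y\times[0,1]$, it shows that $\theta$ is homotopy invariant. Clearly $\theta(1_N)=0$.

It remains to check additivity. Choose $r$ so large that $r/2$ exceeds all amplitudes for $f\oplus f'$, and choose $\varepsilon$ so small that neither $f^\varepsilon$ nor $f'^\varepsilon$ has a solution with amplitude in $[r/2,r]$. For $t\in[0,1]$ consider
\[
(u,u')\mapsto\big(aF^\varepsilon(w,u/a),\,a'F'^\varepsilon(w,u'/a')\big),\qquad
\begin{aligned}ra&=(1-t)\|(u,u')\|+t\|u\|,\\ ra'&=(1-t)\|(u,u')\|+t\|u'\|,\end{aligned}
\]
where a component is $0$ if its factor $a$ or $a'$ is. If $(u,u')\neq0$ and, say, $\|u\|\geq\|u'\|$, then $\|u/a\|\in[r/2,r]$, and so the first component is non-zero. After conjugation by $W(s)$, this is a homotopy from the field of $f\oplus f'$ to the sum of the fields of $f$ and $f'$. Hence $\theta(f\oplus f')=\theta(f)+\theta(f')$.

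\subsubsection*{Step 5: Linear systems}
We show that $\theta\circ\iota\colon K_1(\A(Y\times\R^{2d}))\to K^{-1}(X)$ is an isomorphism. Let $Z=[0,1]\times Y\times\R^d\times\R^d$ with the action
\[
n\cdot(\varepsilon,y,s,z)=(\varepsilon,n\cdot y,s+\varepsilon n,z).
\]
Let $Z_J$ be its part over a closed interval or a point $J\subset[0,1]$. Then $Z_0=Y\times\R^{2d}$. For $\varepsilon>0$, the maps $\varphi_\varepsilon\colon\widetilde Y\to Z$, $\varphi_\varepsilon(y,s,z)=(\varepsilon,y,\varepsilon s,z)$, are equivariant homeomorphisms onto $Z_\varepsilon$. They are homotopic to each other through proper equivariant maps.

If an equivariant homomorphism of $C^*$-algebras is an isomorphism in $K$-theory, then so is the induced homomorphism of the crossed products by $\Z^d$. This follows by $d$ applications of the Pimsner-Voiculescu sequence \cite[\S10.2]{Bla} and the five lemma. It applies to $C_0(Z)\to C_0(Z_J)$, which is a homotopy equivalence if we ignore the action. So all restrictions $K_1(\A(Z))\to K_1(\A(Z_J))$ are isomorphisms.

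Let $L=I+a$ be invertible over $Z_0$, with $a$ elementary. We extend its coefficients to $Z$ independently of $\varepsilon$ and obtain $\widehat L$ with $\varphi_\varepsilon^*\widehat L=L^\varepsilon$. Let $b$ be a lift of $L^{-1}$ to $Z$. By \eqref{exact}, $\widehat Lb-I$ and $b\widehat L-I$ are limits of elementary families over $Z\setminus Z_0$. Hence they have norm less than $1$ over some $Z_{[0,\varepsilon_1]}$, and $\widehat L$ is invertible there. Its class extends to a class $c\in K_1(\A(Z))$, which is the unique one with $c|_{Z_0}=[L]$. For $0<\varepsilon\leq\varepsilon_1$ we get $[L^\varepsilon]=\varphi_\varepsilon^*c=\varphi_1^*c$. Therefore $[L]\mapsto[L^\varepsilon]$ is an isomorphism onto $K_1(\A(\widetilde Y))$.

Next, $a\mapsto W(s)a_wW(s)^{-1}$ is an isometric $*$-homomorphism $\A(\widetilde Y)\to C_0(X,\K(\ell^2(\Gamma)))$. Its image is a $C_0(X)$-module. This image contains every finite matrix in every fibre, because the action is free and its orbits are closed and discrete. So the homomorphism is onto by a partition of unity. For a linear system we have $G_w=L^\varepsilon_w$. Thus Lemma \ref{lem:rho} shows that $\theta\iota[L]$ is the image of $[L^\varepsilon]$ under this isomorphism of $C^*$-algebras, and $\theta\iota$ is bijective.

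By \eqref{bott}, $\theta\beta^d\iota=\theta\iota\beta_K^d$ is a natural isomorphism as well. The homomorphism
\[
\deg=(\theta\beta^d\iota)^{-1}\circ\theta\beta^d
\]
has the properties required in Theorem \ref{thm:split}.\qed

\section{Proofs of Theorems \ref{thm:deg} and \ref{thm:main}}
We use the truncation $(\kappa_ru)_n=u_n/\max\{1,|u_n|/r\}$, which satisfies $\|\kappa_ru\|=\min\{\|u\|,r\}$. If $r$ is a gap amplitude of $f$, then all solutions of the system $f(p,\kappa_ru)$ have amplitude less than $r$. So this system is admissible.

\subsection{Proof of Theorem \ref{thm:deg}}
We define a system over $P\times\R$ by
\[
\widehat f(p,t,u)=e^{it}\big(\cos t\;u_0-i\sin t\;f(p,\kappa_ru)\big),\qquad0\leq t\leq\pi,
\]
and $\widehat f=1_N$ for all other $t$. Let $u$ be a solution for some $t\in(0,\pi)$, and let $v=\kappa_ru$. Then $u_n=c_nv_n$ with $c_n\geq1$, and
\[
F(p,v)_n=-i\,c_n\cot t\;v_n .
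\]
If $t\neq\frac\pi2$, then $u=0$ by Lemma \ref{lem:growth}(ii). If $t=\frac\pi2$, then $\|u\|<r$. So $\widehat f$ is admissible, and its class is a unit by Lemma \ref{lem:units}(i). We set
\[
\Deg(f,r)=\deg[\widehat f\,]\in K_1(\A(P)\otimes C_0(\R))=K_0(\A(P)).
\]
Here the Bott isomorphism identifies a projection $e$ with the loop $I-e+e^{2it}e$, $0\leq t\leq\pi$. Properties (ii) and (iii) follow from the naturality of $\deg$ and the definition of $\M$.

Now let $f=L$ be linear and invertible. If we replace $\kappa_ru$ by $(1-s)\kappa_ru+su$, $s\in[0,1]$, then the same argument and Lemma \ref{lem:growth}(i) show that there are only trivial solutions. So $[\widehat f\,]$ is the image under $\iota$ of the loop $e^{it}(\cos t-i\sin t\,L)$. Deforming $L$ linearly into $I-2\Pi(L)$ turns this loop into $I-\Pi(L)+e^{2it}\Pi(L)$. Property (i) now follows from Theorem \ref{thm:split}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
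Let $f_t(p,u)=f(p,tu)/t$ for $0<t\leq1$, and let $f_0$ be the linear system $L$. This family satisfies (A1) and (A2) over $P\times[0,1]$, and also (A4) if $f$ does.

Suppose that there are non-trivial solutions $u^j$ over $P_0$ with amplitudes $t_j\to0$. Then $u^j/t_j$ solves $f_{t_j}$, and a centred limit is a solution of $L$ over $P_0$ of amplitude $1$. This contradicts Lemma \ref{lem:growth}(i), and so $r_0>0$. Moreover, every $r\in(0,r_0)$ is a gap amplitude of all $f_t$ over $P_0$. Under (A4), Theorem \ref{thm:deg} therefore gives
\begin{equation}\label{small}
\Deg(f|_{P_0},r)=[\Pi(L|_{P_0})],\qquad0<r<r_0 .
\end{equation}

Assume now that some $r\in(0,r_0)$ is a gap amplitude of $f$ over all of $P$. In case (i), \eqref{small} shows that $[\Pi(L|_{P_0})]$ is the restriction of $\Deg(f,r)$. So $\sind(L)=0$ by exactness, which is a contradiction.

In case (ii), let $x\in\M(P)$ be the class of $f(p,\kappa_ru)$. The homotopies $f_t(p,\kappa_ru)$ and $f_0(p,(1-s)\kappa_ru+su)$ show that $x$ restricts to $\iota[L|_{P_0}]$ over $P_0$. In particular, $x$ is a unit over $\{\lambda_0\}\times\Omega$, and so it is a unit by Lemma \ref{lem:units}(iii). By Theorem \ref{thm:split}, $\deg x\in K_1(\A(P))$ restricts to $[L|_{P_0}]$. Hence $\ind(L)=0$, which is again a contradiction.

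Thus there is a solution $(p,u)$ of amplitude $r$, and $p\notin P_0$ as $r<r_0$. Finally, let $\dist(n_j\cdot p,P_0)\to0$. Every limit point of $(n_j\cdot p,\tau_{n_j}u)$ is a solution over $P_0$ of amplitude at most $r$, and hence trivial. So $u_{n_j}\to0$.\qed

\subsection{Proof of Proposition \ref{prop:conv}}
Invertible elements and unitaries in the identity component lift along surjections of $C^*$-algebras. If $\ind(L)=0$, then $[L|_{P_0}]$ comes from $K_1(\A(P))$. Hence $L|_{P_0}\oplus I_k$ has an invertible lift $T$ for large $k$.

If $\sind(L)=0$, then $[\Pi(L|_{P_0})]$ comes from $K_0(\A(P))$. Let $H=L|_{P_0}\oplus(-I_k)\oplus I_k$. For large $k$, $\Pi(H)$ is homotopic to the restriction of a projection over $P$, and so it lifts to a projection $e$. If $b$ is a positive invertible lift of $|H|^{1/2}$, then $T=b(I-2e)b$ is a selfadjoint invertible lift of $H$.

In both cases, $T$ differs from the stabilisation of $L$ by a matrix over $\A(P\setminus P_0)$. We replace this matrix by a sufficiently close elementary family, selfadjoint in the second case, and apply Lemma \ref{lem:growth}(i).\qed

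\section{Proofs of the Corollaries}
\subsubsection*{Proof of Corollary \ref{cor:path}}
Suppose that a path $(\lambda(t),r(t))$ as in the statement avoids all solutions. Then $\Deg(f|_{\lambda=\lambda(t)},r(t))$ is constant by Theorem \ref{thm:deg}(iii), and this contradicts \eqref{small}. Horizontal paths with $r\to0$ yield a bifurcation point.\qed

\subsubsection*{Proof of Corollary \ref{cor:kras}}
The set of bifurcation points is closed by its definition. It lies in $\sigma(H)$ by the first assertion of Theorem \ref{thm:main}, applied to compact intervals outside $\sigma(H)$. Every component of $\sigma(H)$ is a decreasing intersection of intervals $[a,b]$ with $a,b\notin\sigma(H)$. So it suffices to find a bifurcation point in each such interval that meets $\sigma(H)$.

Let $e\neq0$ be the spectral projection of $H$ for $(a,b)$. The set $\Omega_0=\{\omega:e_\omega=0\}$ is closed and invariant. By \eqref{exact}, $e$ is a matrix over $\A(U)$, where $U=\Omega\setminus\Omega_0$. The linearisation $L=H-\lambda$ satisfies (A3) for
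\begin{equation}\label{pair}
P=[a,b]\times\Omega,\qquad P_0=(\{a,b\}\times\Omega)\cup([a,b]\times\Omega_0).
\end{equation}
With $t=(\lambda-a)/(b-a)$, a selfadjoint lift of $\Pi(L|_{P_0})$ is $\Pi(H-a)+te$. The boundary map exponentiates this lift and gives the loop $I-e+e^{2\pi it}e$. So $\sind(L)$ corresponds to $\pm[e]\in K_0(\A(U))$ under the Bott isomorphism. By Theorem \ref{thm:main}, we only need to show that $[e]\neq0$.

There is an elementary family over $U$ at distance less than $1$ from $e$. As $\|e_\omega\|=1$ on $U$, every orbit in $U$ meets the compact support of this family. An abelian group that acts co-compactly on a locally compact Hausdorff space preserves a non-zero Radon measure $\mu$ \cite[Thm.~1.1]{KMR}. The formula $x\mapsto\int_U\tr x_0\,d\mu$, where $x_0$ is the coefficient of $x$ at $m=0$, defines a densely defined, lower semicontinuous trace. Such a trace is finite on projections and induces a homomorphism $K_0(\A(U))\to\R$ (cf.\ \cite{Con}). If it vanished on $e$, then by invariance all diagonal entries of $e_\omega$ would vanish for $\mu$-almost every $\omega$. This would give $e_\omega=0$ at a point of $U$, which is impossible.\qed

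\subsubsection*{Proof of Corollary \ref{cor:pde}}
Let $H_h=-\Delta_h+V$ be the standard finite difference operator on $\ell^2(h\Z^d)$. By \cite{NT}, for large $M$ the spectra of $(H_h+M)^{-1}$ converge to the spectrum of $(H+M)^{-1}$ in the Hausdorff distance as $h\to0$. Fix $r'>r$ such that $|q|<\delta$ on $[0,r']$. For small $h$, $\sigma(H_h)$ meets $(a,b)$, and its distance from $\{a,b\}$ exceeds $\max_{[0,r']}|q|$.

Let $\Omega$ be the hull of $V|_{h\Z^d}$. The spectrum of $H_h$ in $\A(\Omega)$ is $\sigma(H_h)$, because the representation at a point with dense orbit is faithful. We consider $H_hu+q(|u|)u=\lambda u$ over the pair \eqref{pair}. A solution over $P_0$ of amplitude at most $r'$ solves a linear equation whose operator $(H_h)_\omega-\lambda+q(|u|)$ is invertible on $\ell^2$. So $r_0\geq r'$ by Lemma \ref{lem:growth}(i).

The previous proof and Theorem \ref{thm:main} now give a solution $u^h$ of amplitude $r$ for some $\lambda_h\in(a,b)$. After a translation, $|u^h(0)|\geq r-h$. Its potential is the restriction of a function $V_h$ in the locally uniform closure of the translates of $V$, and this closure is compact.

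The functions $(1-\Delta_h)u^h$ are bounded uniformly in $h$. The kernel of $e^{t\Delta_h}$ is a product of $d$ unimodal probability distributions with maxima at most $Ch/\sqrt t$. So the difference quotients of $e^{t\Delta_h}$ have norm at most $2C/\sqrt t$ on $\ell^\infty$. As $(1-\Delta_h)^{-1}=\int_0^\infty e^{-t}e^{t\Delta_h}\,dt$, the $u^h$ are uniformly Lipschitz. Along a sequence $h\to0$, the numbers $\lambda_h$ converge, and the $V_h$ and $u^h$ converge locally uniformly. Summation by parts against test functions shows that the limit $\psi$ is a weak solution, and $|\psi|\leq r=|\psi(0)|$.\qed

\subsubsection*{Proof of Corollary \ref{cor:edge}}
For elementary $a$, the commutators $[a_p,D]$ are compact and norm continuous in $p$. By density, the same holds for all matrices over $\A(P)$. If $e$ is a projection, then $eDe+I-e$ is therefore a multiplier of $C(P,\K)$ which is unitary modulo $C(P,\K)$. Its index is a class in $K^0(P)$ whose rank at $p$ is $\Ch_p[e]$. Hence $\Ch_p[e]$ is locally constant in $p$. It is constant on orbits, as $e_{n\cdot p}=\tau_ne_p\tau_n^{-1}$ and $\tau_n^{-1}D\tau_n-D$ is compact. Since $P$ has a dense orbit, $\Ch_p$ does not depend on $p$.

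If $r$ were a gap amplitude over $P$, then Theorem \ref{thm:deg}(ii) would give $\Ch_{p^\pm}(f,r)=\Ch_{p^\pm}(\Deg(f,r))$, and these two numbers would be equal.\qed

\section{An Example for $d=2$}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $H^{(m)}$ be the operator on $\ell^2(\Z^2,\C^2)$ with symbol
\[
\sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(m+\cos k_1+\cos k_2)\,\sigma_3 .
\]
The square of this symbol is $2-m^2+2(m+\cos k_1)(m+\cos k_2)$. So $H^{(1)}$ and $H^{(3)}$ have no spectrum in $(-1,1)$. Their Chern numbers are $\pm1$ and $0$, respectively \cite{QWZ}.

Let $s$ be the indicator function of a subset of $\Z^2$ such that both the set and its complement contain arbitrarily large squares. This is the condition under which Drouot and Zhu \cite{DZ} obtain edge spectrum for linear equations. Let $v\colon\Z^2\to[-w,w]$ be any potential, and let $\lambda\in\R$ satisfy $|\lambda|+w<1$. For continuous real functions $\gamma$ and $q$, the equation
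\begin{equation}\label{ex}
(H^{(3)}u)_n-2s_n\gamma(|u_n|)\,\sigma_3u_n+\big(v_n+q(|u_n|)\big)u_n=\lambda u_n
\end{equation}
satisfies (A1), (A2) and (A4) over the hull $P$ of $(s,v)$. Let $P_0\subset P$ consist of the media in which $s$ is constant. Both constants occur, and every medium in $P\setminus P_0$ contains an interface.

\begin{theorem}
\begin{itemize}
\item[(i)] Let $\gamma=1$ and $q(t)=\pm t^2$. For every $r>0$ with $r^2<1-|\lambda|-w$, equation \eqref{ex} has a solution of amplitude $r$ in some medium of $P\setminus P_0$. This solution tends to $0$ as the distance from the interface tends to infinity.
\item[(ii)] Let $\gamma(t)=t^2/(1+t^2)$ and $q=0$. Then \eqref{ex} has no non-trivial solutions of small amplitude over $P$, and no solutions of large amplitude over $P_0$. However, it has solutions of every sufficiently large amplitude over $P\setminus P_0$.
\end{itemize}
\end{theorem}
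\begin{proof}
The family $T=H^{(3)}-2s\sigma_3+v-\lambda$ is invertible over $P_0$, and it remains so when $v-\lambda$ is scaled to $0$. Hence its Chern number is $0$ where $s=0$ and $\pm1$ where $s=1$.

(i) Here $T$ is the linearisation. Lemma \ref{lem:growth}(i), applied to $T_p\pm|u|^2$, gives $r_0^2\geq1-|\lambda|-w$. So \eqref{small} and Corollary \ref{cor:edge} yield the solution. It decays by the last argument of Section 4.2.

(ii) The linearisation $H^{(3)}+v-\lambda$ is invertible over all of $P$, so there are no small non-trivial solutions. Equation \eqref{ex} is the case $t=1$ of the conservative family
\[
(Tu)_n+t\,\frac{2s_n\sigma_3u_n}{1+|u_n|^2}=0,\qquad t\in[0,1],
\]
whose second term is bounded by $1$. The amplitudes of its solutions over $P_0$ are bounded by some $r_1$. Otherwise a centred limit of the normalised solutions $u/\|u\|$ would solve $T_pu=0$ for some $p\in P_0$, in contradiction to Lemma \ref{lem:growth}(i). For $r>r_1$, Theorem \ref{thm:deg} shows that the nonlinear Chern numbers are those of $T$. Now Corollary \ref{cor:edge} applies.
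\end{proof}

In case (ii) the linearisation does not even depend on the interface. The interface states are created by the nonlinearity alone.

\section{Examples concerning Assumptions (A2), (A4) and (A5)}
\emph{Gauge invariance cannot be omitted.} We use a classical example from finite dimensional bifurcation theory. Let $\Omega$ be a point, write $u_0=z=(z_1,z_2)\in\C^2$, and set
\[
f(\lambda,u)=(f_1,f_2)=\big(\lambda z_1+|z|^2\bar z_2,\ \lambda z_2-|z|^2\bar z_1\big).
\]
As $z_2f_1-z_1f_2=|z|^4$, there are no non-trivial solutions. If $P=[-1,1]$ and $P_0=\{\pm1\}$, then (A4) holds. If $P$ is the unit disc in $\C$ and $P_0$ is its boundary, then (A5) holds. In both cases the relevant index corresponds to $\pm2[1]\neq0$ in $K_0(C^*(\Z^d))$.

\emph{Assumption \emph{(A4)} cannot be omitted in case (i).} The equation $\lambda u_n+i|u_n|^2u_n=0$, $\lambda\in[-1,1]$, has a selfadjoint linearisation with $\sind(L)\neq0$, but it has only trivial solutions.

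\emph{Assumption \emph{(A5)} cannot be omitted in case (ii).} Let $d=1$, $P=\Z\cup\{\pm\infty\}$ and $P_0=\{\pm\infty\}$. Consider $u_{n+1}=a_nu_n$, where $a_n=2$ for $n\geq0$ and $a_n=\frac12$ for $n<0$. Its Fredholm index is $-1$, but its non-trivial solutions $u_n=2^{|n|}u_0$ are unbounded.

\section{Concluding remarks}
We end with the limits of our results.
\begin{itemize}
\item Our solutions belong to some equation in the hull, and we do not claim that this equation can be prescribed. The same is true of the usual description of the spectrum of a linear selfadjoint difference operator by bounded solutions.
\item Corollary \ref{cor:kras} gives one bifurcation point in each component of the spectrum. We do not know whether every point of a spectral interval is a bifurcation point.
\item Our nonlinear Chern number takes all bounded solutions into account, whereas the one in \cite{Sone} is defined from Bloch waves. We have not compared the two for periodic equations at large amplitudes.
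\item Steps 2 and 3 of Section 3.2 depend on (A2). Without it, Section 7 shows that part of the index is lost, as it is under the $J$-homomorphism in \cite{SW}. It would be interesting to determine which part survives for $d\geq2$, and also to include antiunitary symmetries.
\end{itemize}

\end{document}
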